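\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[An elliptic A$_{n-1}$ Bailey lemma]
{An Elliptic A$_{n-1}$ Bailey Lemma and Rogers--Selberg-Type Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The A$_2$ Bailey lemma of Andrews, Schilling and Warnaar generalizes only the
limit $\rho_1,\rho_2\to\infty$ of Bailey's lemma. We extend its iterable part
to an elliptic well-poised Bailey lemma for A$_{n-1}$, valid for every $n$
and containing both free parameters. In the basic limit the two-parameter
transformation has a completely factorized kernel. As applications we obtain a
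change of base for A$_2$ Bailey pairs and A$_2$ identities of Rogers--Selberg
type. We also show that the supernomial part of the A$_2$ lemma has no
verbatim extension to higher rank.
\end{abstract}

\maketitle

\section{Introduction}
The Rogers--Ramanujan identities
\[
\sum_{m=0}^\infty\frac{q^{m(m+\sigma)}}{(1-q)\cdots(1-q^m)}
=\prod_{m=0}^\infty\frac1{(1-q^{5m+1+\sigma})(1-q^{5m+4-\sigma})},
\qquad\sigma=0,1,
\]
are the best-known consequences of Bailey's lemma. As formulated by
Andrews~\cite{A84}, the lemma turns one Bailey pair into another, and each
application introduces two free parameters $\rho_1,\rho_2$. The identities
above need only the limit $\rho_1,\rho_2\to\infty$, but Watson's
transformation and many other results need the parameters. The lemma has a
well-poised extension due to Andrews~\cite{A01} and an elliptic one due to
Spiridonov~\cite{S02}.

Andrews, Schilling and Warnaar~\cite[Theorem 4.3]{ASW} found a Bailey lemma
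for A$_2$ which produces identities for W$_3$ characters. It involves pairs of
two types. A pair of type~I, defined by supernomials, is converted once into a
pair of type~II. Pairs of type~II can then be transformed indefinitely by
\begin{equation}\label{asw}
\alpha'_r=a^{r_1}q^{r_1^2-r_1r_2+r_2^2}\alpha_r,\qquad
\beta'_L=\sum_{r}\frac{a^{r_1}q^{r_1^2-r_1r_2+r_2^2}}
{(q)_{L_1-r_1}(q)_{L_2-r_2}}\,\beta_r .
\end{equation}
This is an analogue of the case $\rho_1,\rho_2\to\infty$ only.

The chain \eqref{asw} is known to extend to A$_{n-1}$ by work of
Warnaar~\cite{W06} and of Feigin, Feigin, Jimbo, Miwa and
Mukhin~\cite{FFJMM}; see \cite[Section 9]{W23}. Warnaar~\cite{W23} also
enlarged the A$_2$ chain to a Bailey tree. The parameters of that tree serve
the purpose of the Bailey lattice and are not analogues of $\rho_1,\rho_2$.
Rogers--Ramanujan-type identities in arbitrary rank have recently been proved
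by other methods~\cite{HLO}. Bailey lemmas on root systems that do have free
parameters were given by Milne and Lilly~\cite{ML} and, at the elliptic level,
by Coskun~\cite{C08} and by Bhatnagar and Schlosser~\cite{BS}. These use
different notions of Bailey pair and do not contain \eqref{asw}.

Here we lift the whole A$_{n-1}$ chain to the level of Spiridonov's lemma.
We recall that lemma in section~\ref{secA1}. In section~\ref{secell} we prove
our main result, an elliptic well-poised A$_{n-1}$ Bailey lemma with two free
parameters (Theorem~\ref{main}), together with an inversion formula. In
section~\ref{secbasic} we pass to the basic limit, which restores $\rho_1$ and
$\rho_2$ to \eqref{asw} and to its analogue in every rank
(Theorem~\ref{basic}). In section~\ref{secap} the free parameters are used to
change the base of an A$_2$ pair, which leads to sum-to-product identities.
Section~\ref{secI} deals with type~I. For A$_2$ that half of the lemma also
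admits a free parameter, but its direct analogue is false for all $n\geq4$.

\subsection{Notation}
Let $|p|<1$ and $\theta(a)=\prod_{j\geq0}(1-ap^j)(1-p^{j+1}/a)$. For $m\in\Z$
define $(a)_m=(a;q)_m$ by $(a)_0=1$ and $(a)_{m+1}=\theta(aq^m)(a)_m$, and put
$(a,b,\dots)_m=(a)_m(b)_m\cdots$. For $p=0$ these are the usual $q$-shifted
factorials. We have $1/(q)_m=0$ for $m<0$, and
\begin{equation}\label{refl}
(a)_m\,(q/a)_{-m}=(-a)^mq^{\binom m2}.
\end{equation}
The base $q$ is generic. Unless parameters are explicitly specialized,
identities are between meromorphic functions of them.

Fix $n\geq2$ and $x=(x_1,\dots,x_n)$. For $r\in\Z_+^{n-1}$ we put $r_0=r_n=0$,
$|r|=\sum_i r_i$, $(a)_r=\prod_i(a)_{r_i}$ and
\[
\bar r_i=r_i-r_{i-1}\qquad(1\leq i\leq n).
\]
We call $r$ dominant if $\bar r_1\geq\dots\geq\bar r_n$. With $C$ the Cartan
matrix of A$_{n-1}$, let
\begin{gather*}
g_r=q^{\frac12rCr}\prod_{i=1}^{n-1}\Bigl(\frac{x_i}{x_{i+1}}\Bigr)^{r_i}
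=\prod_{i=1}^nx_i^{\bar r_i}q^{\binom{\bar r_i}2},\qquad
\nu_r=\prod_{1\leq i<j\leq n}\frac1{(qx_i/x_j)_{\bar r_i-\bar r_j}},\\
\gamma_r(u,v)=\prod_{i=1}^n\frac{(ux_i)_{\bar r_i}}{(vx_i)_{\bar r_i}}
=\frac{g_r}{\prod_{i=1}^n(q/ux_i)_{-\bar r_i}(vx_i)_{\bar r_i}}.
\end{gather*}
When the subscript is omitted we mean the corresponding diagonal matrix.

All matrices are lower triangular for the componentwise order, so matrix
products are finite sums. If such a matrix $A$ has distinct diagonal entries,
there is exactly one lower-triangular $\Psi$ with prescribed diagonal and
$A\Psi=\Psi\operatorname{diag}(A)$. It is given by the recursion
\begin{equation}\label{rec}
(A_{r,r}-A_{L,L})\Psi_{L,r}=\sum_{r\leq s<L}A_{L,s}\Psi_{s,r},
\end{equation}
and we call it the eigenmatrix of $A$ with that diagonal.

\section{The elliptic A$_1$ Bailey lemma}\label{secA1}
In this section $L,r\in\Z_+$. Define the elliptic version of Bressoud's
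matrix~\cite{B83}, and a diagonal matrix $\Delta(k)$, by
\begin{align*}
M(k',k)_{L,r}&=\frac{\theta(kq^{2r})}{\theta(k)}\,
\frac{(k'/k)_{L-r}(k')_{L+r}}{(q)_{L-r}(kq)_{L+r}}\,k^{L-r},\\
\Delta(k)_r&=\frac{(\rho_1,\rho_2)_r}{(kq/\rho_1,kq/\rho_2)_r}
\Bigl(\frac{kq}{\rho_1\rho_2}\Bigr)^r .
\end{align*}
Note that $M(k',k)_{r,r}=(k')_{2r}/(k)_{2r}$ and $M(k,k)=1$. In matrix form,
Spiridonov's lemma~\cite{S02} is as follows.

\begin{lemma}\label{lemA1}
If $k''=kk'q/\rho_1\rho_2$, then
\begin{equation}\label{st}
M(k'',k')\,\Delta(k')\,M(k',k)=\Delta(k')\Delta(k)^{-1}M(k'',k)\,\Delta(k).
\end{equation}
In particular, the choice $\rho_1\rho_2=k'q$ gives $M(k,k')M(k',k)=1$.
\end{lemma}

The $(L,r)$ entry of \eqref{st} is the Frenkel--Turaev summation
\cite[(11.4.1)]{GR} of
\[
{}_{10}V_9(k'q^{2r};\rho_1q^r,\rho_2q^r,k'/k,k''q^{L+r},q^{r-L}).
\]
It says that if $\beta=M(k',k)\alpha$, then
\[
\alpha'=\Delta(k)\alpha,\qquad
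\beta'=\Delta(k)\Delta(k')^{-1}M(k'',k')\Delta(k')\beta
\]
satisfy $\beta'=M(k'',k)\alpha'$. Here $k$ is the classical parameter $a$. The
second parameter changes from $k'$ to $k''$, as is typical of well-poised
Bailey lemmas.

\section{An elliptic A$_{n-1}$ Bailey lemma}\label{secell}
\subsection{Motivation}\label{secmot}
In this subsection $p=0$. The A$_{n-1}$ version of the matrix in \eqref{asw}
is
\[
K^\infty_{L,r}=\frac{g_r}{(q)_{L-r}}.
\]
Let $\Phi^0$ be its eigenmatrix with diagonal $\nu$.

\begin{definition}
Sequences $\alpha,\beta$ indexed by $\Z_+^{n-1}$ form an A$_{n-1}$ Bailey pair
of type~II relative to $x$ if $\beta=\Phi^0\alpha$.
\end{definition}

The known A$_{n-1}$ chain is the relation $K^\infty\Phi^0=\Phi^0g$. For $n=2$
one has $\Phi^0_{L,r}=1/((q)_{L-r}(aq)_{L+r})$ with $a=x_1/x_2$. For $n=3$,
by \cite[Section 4]{ASW} and \cite[Theorem 4.2]{W23},
\begin{equation}\label{phi3}
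\Phi^0_{L,r}=\frac{(qx_1/x_3)_{L_1+L_2}}
{\prod_{i=1}^3(qx_1/x_i)_{L_1-\bar r_i}(qx_i/x_3)_{L_2+\bar r_i}}.
\end{equation}
The type~II pairs of \cite{ASW} are the case $x=(a,1,1)$, with $\alpha$
supported on dominant $r$. The index used there is
$(k_1,k_2,k_3)=(-\bar r_3,-\bar r_2,-\bar r_1)$. In any rank, the columns of
$\Phi^0$ with $r$ dominant are regular at $x=(a,1,\dots,1)$, including $a=1$.
This follows from \eqref{rec}, since $LCL>rCr$ when $L>r$ and $r$ is dominant.

To add parameters to the chain we must therefore find explicit matrices that
commute with $K^\infty$. The entries of $\Phi^0$ are coefficients of
eigenfunctions of the $q$-Toda chain~\cite{FFJMM}, so the natural candidates
are Baxter operators; compare \cite{GLO,SS}. Derkachov and
Spiridonov~\cite{DS} observed that the integral Bailey lemma is a Coxeter
relation, and such relations were used in \cite{CDKK} to construct Baxter
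operators for elliptic spin chains. We borrow this idea and apply it to
terminating sums on an open chain.

\subsection{The lemma}
Fix auxiliary parameters $c_1,\dots,c_n$. The role of the well-poised
parameter is played by $\omega=(\kappa;b_1,\dots,b_n)$. Put
\[
k_0=\kappa,\qquad k_i=k_{i-1}b_ic_ix_i^2/q,\qquad
T_u\omega=(\kappa b_1/u;\,b_2,\dots,b_n,b_1).
\]
The maps $T_u$ are invertible and commute. Reading subscripts of $b$ modulo
$n$, the numbers $k_i$ belonging to $T_u\omega$ are $k'_i=k_ib_{i+1}/u$. Let
\[
D_i^{l,m}(\xi,\xi';k)=\Bigl(\frac{\xi'}{\xi}\Bigr)^m
\frac{(\xi x_i)_{m-l}(\xi x_ik)_{m+l}}{(\xi'x_i)_{m-l}(\xi'x_ik)_{m+l}},
\]
and define matrices $P=P(u;\omega)$ and $\bar P=\bar P(u;\omega)$ by
\begin{align}
P_{L,r}&=\prod_{i=1}^n
D_i^{L_{i-1},r_i}(u,c_i;k'_{i-1})\,M(k'_{i-1},k_{i-1})_{L_{i-1},r_{i-1}}\,
D_i^{r_{i-1},r_i}(c_i,b_i;k_{i-1}),\label{P}\\
\bar P_{L,r}&=\prod_{i=1}^n
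D_i^{L_{i-1},L_i}(b_i,c_i;k_{i-1})\,M(k_{i-1},k'_{i-1})_{L_{i-1},r_{i-1}}\,
D_i^{r_{i-1},L_i}(c_i,u;k'_{i-1}).\label{Pbar}
\end{align}
Since $uk'_{i-1}=b_ik_{i-1}$, the diagonal of $P$ is
\begin{equation}\label{diag}
P(u;\omega)_{r,r}=\mu_r(u;\omega)\,\delta_r(T_u\omega)/\delta_r(\omega),
\end{equation}
where
\[
\mu_r(u;\omega)=\prod_{i=1}^n\frac{(ux_i)_{\bar r_i}}{(b_ix_i)_{\bar r_i}},
\qquad
\delta_r(\omega)=\nu_r\prod_{i=1}^n
\frac{k_{i-1}^{r_i}(k_i)_{2r_i}}{(c_ix_ik_{i-1})_{r_i+r_{i-1}}}.
\]
Given $u_1,\dots,u_{n-1}$, set $\omega_0=\omega$,
$\omega_j=T_{u_j}^{-1}\omega_{j-1}$ and
\[
R=P(u_1;\omega_1)P(u_2;\omega_2)\cdots P(u_{n-1};\omega_{n-1}).
\]
Whenever $r$ is fixed we write $w_i=x_iq^{\bar r_i}$.

\begin{definition}
Sequences $\alpha,\beta$ indexed by $\Z_+^{n-1}$ form an elliptic A$_{n-1}$
Bailey pair relative to $\omega$ if $\beta=\Phi(\omega)\alpha$, where
\begin{equation}\label{Phi}
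\Phi(\omega)_{L,r}=\delta_r(\omega)\,\frac{R_{L,r}}{R_{r,r}}
\bigg|_{u_1=1/w_1,\dots,u_{n-1}=1/w_{n-1}} .
\end{equation}
\end{definition}

This is an explicit finite sum of products. Indeed, $R_{L,r}/R_{r,r}$ is the
sum of
\[
\prod_{j=1}^{n-1}P(u_j;\omega_j)_{s^{(j-1)},s^{(j)}}\big/P(u_j;\omega_j)_{r,r}
\]
over all chains $L=s^{(0)}\geq\dots\geq s^{(n-1)}=r$. The only factors at
risk under the specialization combine to
\[
(u_jw_j)_m,\qquad m=(s^{(j)}_j-r_j)-(s^{(j-1)}_{j-1}-r_{j-1}),
\]
and $(1)_m$ is finite for all $m\in\Z$. As $(1)_m=0$ for $m>0$, only chains
with $s^{(j)}_i=r_i$ for $i\leq j$ contribute. So \eqref{Phi} is a sum over
triangular arrays with $\binom{n-1}2$ entries, like the formula of Ishii and
Stade~\cite{IS} for the coefficients of classical Whittaker functions.

\begin{theorem}\label{main}
Let $(\alpha,\beta)$ be an elliptic A$_{n-1}$ Bailey pair relative to
$\omega=(\kappa;b_1,\dots,b_n)$.
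\begin{enumerate}
\item[(i)] The sequences $\mu(u;\omega)\alpha$ and $P(u;\omega)\beta$ form an
elliptic A$_{n-1}$ Bailey pair relative to $T_u\omega$.
\item[(ii)] With $\omega^*=T_v^{-1}\omega$, the sequences
\[
\alpha'_r=\alpha_r\prod_{i=1}^n\frac{(ux_i)_{\bar r_i}}{(vx_i)_{\bar r_i}},
\qquad
\beta'=P(u;\omega^*)\bar P(v;\omega^*)\,\beta
\]
form an elliptic A$_{n-1}$ Bailey pair relative to
$(\kappa v/u;b_1,\dots,b_n)$.
\end{enumerate}
\end{theorem}

Both parts can be iterated, with new parameters at each step. For $n=2$ the
multiplier in (ii) is $\Delta(x_1/x_2)$ with $\rho_1=ux_1$ and $\rho_2=q/vx_2$.
The kernel in (i) is a product. In (ii) the factors $D_i^{s_{i-1},s_i}$ cancel
in $P_{L,s}\bar P_{s,r}$, so that the kernel is a product of $n-1$
one-dimensional sums.

The defining relation of a pair can also be inverted explicitly.

\begin{proposition}\label{inv}
Let $\bar R=\bar P(u_{n-1};\omega_{n-1})\cdots\bar P(u_1;\omega_1)$. Then
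\[
\bigl(\Phi(\omega)^{-1}\bigr)_{r,s}=\frac1{\delta_r(\omega)}\,
\frac{\bar R_{r,s}}{\bar R_{r,r}}\bigg|_{u_1=q/w_1,\dots,u_{n-1}=q/w_{n-1}}.
\]
\end{proposition}

Both results rest on the following commutation relation.

\begin{proposition}\label{comm}
We have $\bar P(u;\omega)=P(u;\omega)^{-1}$ and
\begin{equation}\label{PP}
P(v;T_u\omega)\,P(u;\omega)=P(u;T_v\omega)\,P(v;\omega).
\end{equation}
\end{proposition}

\begin{proof}
We first lengthen the chain. Introduce variables $x_0,x_{n+1},x_{n+2}$, and
index matrices by vectors $(r_{-1},\dots,r_{n+2})\in\Z_+^{n+4}$, with $r_0$ and
$r_n$ now free. A \emph{state} consists of numbers
$\xi_{-2},\dots,\xi_{2n+4}$ and $k_{-1},\dots,k_{n+2}$ such that
\begin{equation}\label{state}
k_i=k_{i-1}\,\xi_{2i-1}\xi_{2i}\,x_i^2/q\qquad(0\leq i\leq n+2).
\end{equation}
The symmetric group acts on states by permuting the $\xi_j$ and keeping each
ratio $k_i/(\xi_{-2}\xi_{-1}\cdots\xi_{2i})$ fixed. Let $\pi_j$ interchange
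$\xi_j$ and $\xi_{j+1}$. Then $\pi_{2i-1}$ changes none of the $k$'s, while
$\pi_{2i}$ changes only $k_i$, multiplying it by $\xi_{2i+1}/\xi_{2i}$.

To each generator, applied to a given state, we attach a matrix:
\begin{align*}
\pi_{2i-1}&:\ \text{the diagonal matrix }
D_i^{r_{i-1},r_i}(\xi_{2i-1},\xi_{2i};k_{i-1}),\\
\pi_{2i}&:\ M(k_i\xi_{2i+1}/\xi_{2i},\,k_i),
\text{ acting on the coordinate $r_i$ alone.}
\end{align*}
To a word we attach the product of these matrices. The rightmost letter acts
first, and the state is updated after each letter. We claim that the product
depends only on the initial state and on the permutation. It is enough to check
the Coxeter relations.

The word $\pi_j^2$ gives the identity, trivially for odd $j$ and by
Lemma~\ref{lemA1} for even $j$. If $|j-j'|\geq2$, neither of $\pi_j,\pi_{j'}$
changes the parameters of the other's matrix. The two matrices are both
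diagonal or involve disjoint coordinates, so they commute. Two kinds of braid
relation remain.

Suppose first that $(\xi_{2i-1},\xi_{2i},\xi_{2i+1})=(\xi,\xi',\xi'')$. Only
the coordinate $m=r_i$ is summed over, so we may fix $l=r_{i-1}$. Put
\[
k=k_i,\quad k'=k\xi''/\xi',\quad k''=k\xi''/\xi,\quad
\rho_1=\xi x_iq^{-l},\quad\rho_2=\xi x_ik_{i-1}q^l.
\]
By \eqref{state} we have $k''=kk'q/\rho_1\rho_2$ and
\[
D_i^{l,m}(\xi,\xi';k_{i-1})=\varepsilon\,\Delta(k)_m,\qquad
D_i^{l,m}(\xi,\xi'';k_{i-1})=\varepsilon'\Delta(k')_m,
\]
with $\varepsilon,\varepsilon'$ independent of $m$. The second of these divided
by the first is $D_i^{l,m}(\xi',\xi'';k_{i-1})$. Hence
$\pi_{2i}\pi_{2i-1}\pi_{2i}$ and $\pi_{2i-1}\pi_{2i}\pi_{2i-1}$ give
$\varepsilon'$ times the left and right sides of \eqref{st}, respectively.

Suppose next that $(\xi_{2i-2},\xi_{2i-1},\xi_{2i})=(\xi,\xi',\xi'')$. Now
$l=r_{i-1}$ is summed over, while $m=r_i$ and $k_i$ stay fixed. By
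\eqref{refl} and \eqref{state}, in every state
\[
D_i^{l,m}(\xi_{2i-1},\xi_{2i};k_{i-1})=\frac{F(\xi_{2i})}{F(\xi_{2i-1})},
\qquad F(\eta)=\eta^l\,(q/\eta x_i)_{l-m}(qk_i/\eta x_i)_{l+m}.
\]
Put
\[
k=k_{i-1},\quad k'=k\xi'/\xi,\quad k''=k\xi''/\xi,\quad
\rho_1=\frac{q^{1-m}}{\xi''x_i},\quad\rho_2=\frac{q^{1+m}k_i}{\xi''x_i}.
\]
Again $k''=kk'q/\rho_1\rho_2$. Moreover
$F(\xi'')/F(\xi')=\varepsilon\Delta(k)_l$ and
$F(\xi'')/F(\xi)=\varepsilon'\Delta(k')_l$, with $\varepsilon,\varepsilon'$
independent of $l$. So the braid relation for $\pi_{2i-2}$ and $\pi_{2i-1}$ is
also $\varepsilon'$ times \eqref{st}. This proves the claim.

Now restrict all matrices to vectors with
$r_{-1}=r_0=r_n=r_{n+1}=r_{n+2}=0$. The matrices are lower triangular, so
restriction respects products. For $-1\leq i\leq n+1$ let
$\tau_i=\pi_{2i+1}\pi_{2i}\pi_{2i+1}$, which interchanges $\xi_{2i}$ and
$\xi_{2i+2}$. The matrices of $\tau_{-1}$, $\tau_n$ and $\tau_{n+1}$ involve
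only coordinates that have been set to zero, and they restrict to the identity.
Also, $\tau_{-1}$ does not change $k_0$. Start from a state with
\[
k_0=\kappa,\quad\xi_{-2}=v,\quad\xi_0=u,\quad
\xi_{2i-1}=c_i\ \ (1\leq i\leq n),\quad\xi_{2i}=b_i\ \ (1\leq i\leq n+2),
\]
the three remaining $\xi_j$ being arbitrary. Let
\[
U=\tau_{n+1}\cdots\tau_1\tau_0,\qquad V=\tau_n\cdots\tau_0\tau_{-1}.
\]

When $U$ is applied, $\tau_{i-1}$ acts for $1\leq i\leq n$ by
\[
(u,c_i,b_i)\to(u,b_i,c_i)\to(b_i,u,c_i)\to(b_i,c_i,u).
\]
It changes coordinate $i-1$ from $r_{i-1}$ to $L_{i-1}$ while coordinate $i$
still has the value $r_i$. Its matrix entry is therefore the $i$th factor of
\eqref{P}, and $U$ gives $P(u;\omega)$. The reversed word gives the inverse
matrix. In that word coordinate $i$ is changed before coordinate $i-1$, and we
obtain \eqref{Pbar}.

After $U$ we have $(k_0;\xi_2,\xi_4,\dots,\xi_{2n})=T_u\omega$, and $\tau_{-1}$
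then brings $v$ to position $0$. So $VU$ gives the left side of \eqref{PP}.
The word $\tau_{n+1}VU\tau_{-1}$ begins by interchanging $u$ and $v$, so it
gives the right side. Finally, $VU$ carries positions $-2$ and $0$ to $2n+2$
and $2n+4$. Hence $VU=\tau_{n+1}VU\tau_{-1}$ as permutations, and \eqref{PP}
follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Proposition~\ref{inv}]
Take new variables $z_1,\dots,z_{n-1}$ and define $z_n$ by
$z_1\cdots z_n=b_1\cdots b_n$. Then $T_{z_n}\cdots T_{z_1}\omega=\omega$. Let
\[
A(\omega)=P(z_n;T_{z_{n-1}}\cdots T_{z_1}\omega)\cdots
P(z_2;T_{z_1}\omega)P(z_1;\omega).
\]
By \eqref{diag},
\[
A(\omega)_{r,r}=\prod_{i,j=1}^n\frac{(z_jx_i)_{\bar r_i}}{(b_jx_i)_{\bar r_i}}.
\]
These entries are the same for $\omega$ and $T_u\omega$. They are distinct,
because the zeros and poles on the divisors $z_1x_iq^m=1$ determine $\bar r_i$.
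Let $\Psi(\omega)$ be the eigenmatrix of $A(\omega)$ with diagonal
$\delta(\omega)$.

Using \eqref{PP} $n$ times gives
$P(u;\omega)A(\omega)=A(T_u\omega)P(u;\omega)$. So $P(u;\omega)\Psi(\omega)$ is
an eigenmatrix of $A(T_u\omega)$. Comparing diagonals by \eqref{diag}, we get
\begin{equation}\label{inter}
P(u;\omega)\Psi(\omega)=\Psi(T_u\omega)\,\mu(u;\omega).
\end{equation}

We next show that $\Psi=\Phi$. By \eqref{inter},
$R=\Psi(\omega)\Gamma\,\Psi(\omega_{n-1})^{-1}$ with
$\Gamma=\prod_j\mu(u_j;\omega_j)$. Thus
\begin{equation}\label{Rsum}
\frac{R_{L,r}}{\Gamma_r}=\sum_{r\leq s\leq L}\Psi(\omega)_{L,s}\,
\frac{\Gamma_s}{\Gamma_r}\,\bigl(\Psi(\omega_{n-1})^{-1}\bigr)_{s,r}.
\end{equation}
Up to a factor free of the $u_j$, the ratio $\Gamma_s/\Gamma_r$ equals
\[
\prod_{j=1}^{n-1}\prod_{i=1}^n(u_jw_i)_{\bar s_i-\bar r_i}.
\]
Put $u_j=1/w_j$ for all $j$. Every factor stays finite. The matrix
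$\Psi(\omega_{n-1})^{-1}$ stays regular, since $\omega_{n-1}$ then arises from
$\omega$ by an invertible monomial change of variables. If $s>r$ and $j$ is the
least index with $s_j>r_j$, then $\bar s_j>\bar r_j$, and the factor
$(1)_{\bar s_j-\bar r_j}$ vanishes. So only $s=r$ survives in \eqref{Rsum}.
Dividing by the case $L=r$, we find that $R_{L,r}/R_{r,r}$ specializes to
$\Psi(\omega)_{L,r}/\delta_r(\omega)$. Hence $\Psi=\Phi$.

Equation \eqref{inter} is now part (i). Part (ii) follows by applying the
inverse of the step $P(v;\omega^*)$ and then the step $P(u;\omega^*)$, because
$\mu(u;\omega^*)\mu(v;\omega^*)^{-1}=\gamma(u,v)$ and
$T_u\omega^*=(\kappa v/u;b_1,\dots,b_n)$.

For Proposition~\ref{inv} we argue in the same way with row $r$ of
$\bar R=\Phi(\omega_{n-1})\Gamma^{-1}\Phi(\omega)^{-1}$. At $u_j=q/w_j$ the
ratio $\Gamma_r/\Gamma_{s'}$ is finite. For $s'<r$ it vanishes, since it
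contains $1/(q)_{\bar s'_j-\bar r_j}$ with $j$ the least index such that
$s'_j<r_j$. So row $r$ of $\bar R/\bar R_{r,r}$ specializes to row $r$ of
$\delta_r(\omega)\Phi(\omega)^{-1}$.
\end{proof}

\section{The A$_{n-1}$ Bailey lemma with two parameters}\label{secbasic}
From now on $p=0$. In the limit leading to pairs of type~II, the $n-1$ sums in
the kernel of Theorem~\ref{main}(ii) can be evaluated. For $r\leq L$ and
$d=L-r$ define
\begin{equation}\label{K}
K(u,v)_{L,r}=\frac{g_r}{(q)_{L-r}}\prod_{i=1}^n
\frac{(vq^{d_{i-1}}/u)_{d_i}}{(q/ux_i)_{L_{i-1}-r_i}\,(vx_i)_{L_i-r_{i-1}}}.
\end{equation}

\begin{theorem}\label{basic}
If $(\alpha,\beta)$ is an A$_{n-1}$ Bailey pair of type~II relative to $x$,
then so is
\[
\alpha'_r=\gamma_r(u,v)\,\alpha_r,\qquad
\beta'_L=\sum_{r\leq L}K(u,v)_{L,r}\,\beta_r .
\]
\end{theorem}

For $n=2$ this is, by \eqref{refl}, the full classical lemma with $a=x_1/x_2$,
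$\rho_1=ux_1$ and $\rho_2=q/vx_2$. For every $n$ the limit $u\to\infty$,
$v\to0$ gives $K^\infty$ and $g$. In particular it gives \eqref{asw} when
$x=(a,1,1)$.

\begin{proof}
Put $b_1=\dots=b_n=b$, and let $E(\omega)$ be diagonal with entries
$E_r=\prod_{i=1}^{n-1}(k_ic_{i+1}/b)^{r_i}$. In
$E(T_u\omega)^{-1}P(u;\omega)E(\omega)$ the monomials combine to
$\prod_i(u/c_i)^{d_{i-1}}$. We may therefore let $\kappa\to0$, and the $(L,r)$
entry becomes
\[
\prod_{i=1}^n\Bigl(\frac u{c_i}\Bigr)^{d_{i-1}}
\frac{(b/u,\,c_ix_iq^{r_i-L_{i-1}})_{d_{i-1}}}{(q)_{d_{i-1}}}\,
\frac{(ux_i)_{r_i-L_{i-1}}}{(bx_i)_{\bar r_i}}.
\]
As $b\to0$ and all $c_i\to\infty$, this tends to
\begin{equation}\label{Ku}
\prod_{i=1}^n(ux_i)_{r_i-L_{i-1}}
\frac{(-ux_iq^{r_i-L_{i-1}})^{d_{i-1}}\,q^{\binom{d_{i-1}}2}}{(q)_{d_{i-1}}}
=K(u,0)_{L,r},
\end{equation}
where the equality follows from \eqref{refl}. By \eqref{PP} the matrices
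$K(u,0)$ commute with each other, and so with their limit $K^\infty$. The
$g_r$ are distinct, and therefore
\begin{equation}\label{KuPhi}
K(u,0)\Phi^0=\Phi^0\gamma(u,0).
\end{equation}

Next define
\[
J(v)_{s,r}=\prod_{i=1}^n
\frac{(vx_iq^{s_i-r_{i-1}-1})^{s_{i-1}-r_{i-1}}}
{(q)_{s_{i-1}-r_{i-1}}\,(vx_i)_{s_i-r_{i-1}}}.
\]
Write $K(u,0)_{L,s}$ as in \eqref{Ku}. In $K(u,0)_{L,s}J(v)_{s,r}$, the only
factors involving two components of $s$ are $q^{s_i(L_{i-1}-s_{i-1})}$ and
$q^{s_i(s_{i-1}-r_{i-1})}$. Their product is $q^{s_id_{i-1}}$, so the sum over
$s$ factorizes. Taking out the term $s=r$, we find that
$(K(u,0)J(v))_{L,r}$ equals
\[
\frac{K(u,0)_{L,r}}{\prod_{i=1}^n(vx_i)_{\bar r_i}}\prod_{i=1}^{n-1}
{}_2\phi_1\Bigl[\genfrac{}{}{0pt}{}{q^{-d_i},\,uw_iq^{-d_{i-1}}}{vw_i};
q,\frac vu\,q^{d_{i-1}+d_i}\Bigr].
\]
The $q$-Chu--Vandermonde sum
${}_2\phi_1(q^{-m},y;z;q,zq^m/y)=(z/y)_m/(z)_m$ \cite[(II.7)]{GR} evaluates the
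$i$th series as $(vq^{d_{i-1}}/u)_{d_i}/(vw_i)_{d_i}$. Hence
$K(u,0)J(v)=K(u,v)$.

The matrix $K(v,v)$ is the identity. Its diagonal is $\gamma(v,v)=1$, and for
$d\neq0$ the first nonzero $d_i$ contributes the factor $(1)_{d_i}=0$. Thus
$J(v)=K(v,0)^{-1}$ and $K(u,v)=K(u,0)K(v,0)^{-1}$. By \eqref{KuPhi},
$K(u,v)\Phi^0=\Phi^0\gamma(u,v)$, which is the theorem.
\end{proof}

The elliptic pairs themselves degenerate to pairs of type~II. In the limit
used above, $E_r\Phi(\omega)_{L,r}/(E_L\delta_r(\omega))$ tends to the quotient
in \eqref{Phi} with $R$ replaced by $K(u_1,0)\cdots K(u_{n-1},0)$. By
\eqref{KuPhi} and the argument following \eqref{Rsum}, this quotient is
$\Phi^0_{L,r}/\nu_r$.

\section{Applications}\label{secap}
In this section $n=3$, $a_1=x_1/x_2$ and $a_2=x_2/x_3$.

\subsection{A change of base}
Bressoud, Ismail and Stanton~\cite{BIS} showed how to change the base of a
classical Bailey pair. An A$_2$ result of this kind is obtained by letting $u$
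and $v$ depend on $L$. For $r\leq L$ let
\[
W_{L,r}=\frac{(qa_1a_2)_{2|L|-|r|}}
{(q^2a_1^2a_2^2;q^2)_{|L|}\,(q^2;q^2)_{L-r}\,
(-qa_1)_{2L_1-r_2}\,(-qa_2)_{2L_2-r_1}}.
\]

\begin{theorem}\label{base}
If $(\alpha,\beta)$ is an A$_2$ Bailey pair of type~II relative to $x$ in base
$q$, then
\[
\alpha'_r=g_r\alpha_r,\qquad\beta'_L=\sum_{r\leq L}W_{L,r}\,g_r\beta_r
\]
is an A$_2$ Bailey pair of type~II relative to $(x_1^2,x_2^2,x_3^2)$ in base
$q^2$.
\end{theorem}

\begin{proof}
Fix $L$ and take $u=-q^{-L_1}/x_1$, $v=-q^{L_2+1}/x_3$. Let $\tilde\Phi^0$
denote \eqref{phi3} with $x_i$ and $q$ replaced by their squares. From
$(a^2;q^2)_m=(a,-a)_m$ and the second formula for $\gamma_r$ we get
\[
\tilde\Phi^0_{L,r}\,g_r=N_L\,\Phi^0_{L,r}\,\gamma_r(u,v),\qquad
N_L=\frac{(-qx_1/x_3)_{|L|}}{\prod_{i=1}^3(-qx_1/x_i)_{L_1}(-qx_i/x_3)_{L_2}}.
\]
By Theorem~\ref{basic},
$\sum_r\tilde\Phi^0_{L,r}\alpha'_r=N_L\sum_rK(u,v)_{L,r}\beta_r$. By \eqref{K},
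\[
N_LK(u,v)_{L,r}=\frac{g_r\,(-qa_1a_2)_{|L|}\,(q^{|L|+1}a_1a_2)_{|L|-|r|}}
{(q)_{L-r}\prod_{i=1}^3(-qx_1/x_i)_{L_1+L_{i-1}-r_i}
(-qx_i/x_3)_{L_2+L_i-r_{i-1}}}.
\]
The factors with $i=1,3$ in the denominator multiply to
$(-q)_{L-r}(-qa_1a_2)_{|L|}^2$, so the right side is $W_{L,r}g_r$.
\end{proof}

\subsection{A$_2$ identities of Rogers--Selberg type}
In rank one, a change of base leads to the Rogers--Selberg identity
\[
\sum_{m\geq0}\frac{q^{2m^2}}{(q^2;q^2)_m(-q)_{2m}}
=\frac{(q^3,q^4,q^7;q^7)_\infty}{(q^2;q^2)_\infty}.
\]
For an A$_2$ counterpart take $x=(1,1,1)$, so that $a_1=a_2=1$ in $W$. In terms
of Gaussian polynomials, put
\[
B^{(1)}_L=\qbin{|L|}{L_1}_q,\qquad B^{(0)}_L=\qbin{|L|}{L_1}_{q^3},\qquad
B^{(-1)}_L=q^{2L_1L_2}\qbin{|L|}{L_1}_q.
\]

\begin{theorem}\label{RS}
Let $i,j\geq1$, $\tau\in\{-1,0,1\}$, $k=i+2j+1$ and $h=3k+\tau$. Then, as power
series in $q$,
\begin{multline*}
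\sum\frac{q^{\sum_{l=1}^jr^{(l)}Cr^{(l)}+\frac12\sum_{l=1}^is^{(l)}Cs^{(l)}}\;
W_{r^{(j)},s^{(1)}}\;B^{(\tau)}_{s^{(i)}}}
{(q)_{|s^{(i)}|}^2\prod_{l=1}^{j-1}(q^2;q^2)_{r^{(l)}-r^{(l+1)}}
\prod_{l=1}^{i-1}(q)_{s^{(l)}-s^{(l+1)}}}\\
=\frac{(q^k,q^k,q^{2k},q^{h-2k},q^{h-k},q^{h-k},q^h,q^h;q^h)_\infty}
{(q^2;q^2)_\infty^3},
\end{multline*}
where the sum is over
$r^{(1)}\geq\dots\geq r^{(j)}\geq s^{(1)}\geq\dots\geq s^{(i)}$ in $\Z_+^2$.
\end{theorem}

\begin{proof}
Let $m$ range over the vectors in $\Z^3$ with sum zero and $\sigma$ over $S_3$.
Put $y_l=3m_l-\sigma_l+l$ and
\[
e_k(m,\sigma)=\frac k2\sum_{l=1}^3y_l^2
+\frac\tau2\sum_{l=1}^3(3m_l-2\sigma_l)m_l .
\]
We use two facts from \cite[Sections 5.3, 5.5, 5.7]{ASW}. The first is the
polynomial identity
\begin{equation}\label{seed}
\sum_{m,\sigma}\operatorname{sgn}(\sigma)\,q^{e_1(m,\sigma)}
\prod_{l=1}^3\qbin{|L|}{L_1+y_l}_q=B^{(\tau)}_L,
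\end{equation}
which for $\tau=0$ is due to Gessel and Krattenthaler~\cite{GK}. The second is
a case of the A$_2$ Macdonald identity: the sum
$\sum_{m,\sigma}\operatorname{sgn}(\sigma)q^{e_k(m,\sigma)}$ equals the
numerator of the product in the theorem.

At $x=(1,1,1)$ the kernel \eqref{phi3} is
$(q)_{|L|}^{-2}\prod_l\qbin{|L|}{L_1-\bar r_l}_q$, which is symmetric in
$\bar r$. Collect the terms of \eqref{seed} according to the decreasing
rearrangement $\bar r$ of $-y$. This gives a pair of type~II with
$\beta_L=B^{(\tau)}_L/(q)_{|L|}^2$. Multiplying its $\alpha$ by $g$ raises the
subscript of $e$ by one.

Apply \eqref{asw} $i-1$ times, then Theorem~\ref{base}, and then \eqref{asw} in
base $q^2$ another $j$ times. The subscript of $e$ becomes $1+i+2j=k$. Now let
$L_1,L_2\to\infty$. The kernel tends to $(q^2;q^2)_\infty^{-5}$, and the factor
$1/(q^2;q^2)_{L-r^{(1)}}$ tends to $(q^2;q^2)_\infty^{-2}$. This gives the
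stated identity.

To justify the termwise limit, note that $e_k$ and $r^{(1)}Cr^{(1)}$ tend to
infinity, so it suffices that $W_{r,s}g_s$ has no negative powers of $q$. Such
powers can arise only if $s_2>2r_1$ or $s_1>2r_2$, and since $s\leq r$ at most
one of these holds. In the first case $W_{r,s}$ has order at least
$-\frac12s_2^2$, while $g_s$ has order at least $\frac34s_2^2$. The second case
is symmetric.
\end{proof}

For example, $i=j=\tau=1$ gives the modulus $13$ identity
\begin{multline*}
\sum_{\substack{r,s\in\Z_+^2\\ s\leq r}}
\frac{q^{2(r_1^2-r_1r_2+r_2^2)+s_1^2-s_1s_2+s_2^2}\,(q)_{2|r|-|s|}}
{(q^2;q^2)_{|r|}(q^2;q^2)_{r-s}(-q)_{2r_1-s_2}(-q)_{2r_2-s_1}(q)_s(q)_{|s|}}\\
=\frac{(q^4,q^4,q^5,q^8,q^9,q^9,q^{13},q^{13};q^{13})_\infty}
{(q^2;q^2)_\infty^3}.
\end{multline*}

\section{Pairs of type I}\label{secI}
\subsection{A free parameter for A$_2$}
The conversion from type~I to type~II acquires a parameter $t$ if supernomials
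are replaced by coefficients of Macdonald polynomials. This is a short
deduction from known formulas.

Let $x=(a,1,1)$ with $a=q^\ell$, $\ell\in\Z_+$, and put
$\lambda(r)=\bar r+(\ell,0,0)$. If $\lambda(r)$ is weakly decreasing, let
$S_{r,s}(t)$ be the coefficient of $z^{\lambda(s)}$ in the Macdonald Laurent
polynomial $\mathsf P_{\lambda(r)}(z_1,z_2,z_3;q,t)$. For a partition $\lambda$
let
\[
H_\lambda^N=\prod_{(i,j)\in\lambda}
\frac{1-t^{i-1}q^{N-j+1}}{1-t^{\lambda'_j-i}q^{\lambda_i-j+1}}.
\]

\begin{proposition}
If $\alpha$ is supported on dominant vectors, then $\alpha'=g\alpha$ and
\[
\beta'_L=\frac1{(aq)_{|L|}^2}\sum_r
g_r\,H^{|L|+\ell}_{\lambda(r)+(L_2,L_2,L_2)}\sum_sS_{r,s}(t)\,\alpha_s
\]
form a pair of type~II. The outer sum is over those $r\leq L$ for which
$\lambda(r)$ is weakly decreasing.
\end{proposition}

\begin{proof}
The dual Cauchy identity and the principal specialization formula
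\cite[VI, (5.4) and (6.11$'$)]{M} give
\[
\prod_{i=1}^3(-z_i)_N=\sum_\lambda q^{\sum_i\binom{\lambda_i}2}H^N_\lambda\,
\mathsf P_\lambda(z;q,t).
\]
Take $N=|L|+\ell$ and extract the coefficient of $z^\eta$, where
$\eta=\lambda(s)+(L_2,L_2,L_2)$ with $s$ dominant. On the left we obtain
$\prod_iq^{\binom{\eta_i}2}\qbin N{\eta_i}_q$. By \eqref{phi3} this is
$q^eg_s(aq)_{|L|}^2\Phi^0_{L,s}$, with $e=\binom{L_2+\ell}2+2\binom{L_2}2$. On
the right only $\lambda=\lambda(r)+(L_2,L_2,L_2)$ with $s\leq r\leq L$
contribute, and for these $q^{\sum_i\binom{\lambda_i}2}=q^eg_r$. Now multiply
by $\alpha_s$ and sum over $s$.
\end{proof}

At $t=0$ the $S_{r,s}$ are the supernomials of \cite{ASW}, and the factor $H$
becomes $(aq)_{|L|}/\bigl((q)_{L-r}(aq)_{2r_1-r_2}(q)_{2r_2-r_1}\bigr)$. This
is the type~I case of \cite[Theorem 4.3]{ASW} for $a=q^\ell$.

\subsection{Failure in higher rank}
Let $n\geq3$ and $x=(1,\dots,1)$. For dominant $L$ and $r$, let $S_{L,r}$ be
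the A$_{n-1}$ supernomial, that is, the coefficient of $z^{\bar r}$ in
$\mathsf P_{\bar L}(z_1,\dots,z_n;q,0)$. Call $(\alpha,\beta)$ a pair of type~I
if both sequences are supported on dominant vectors and
$\beta_L=\sum_rS_{L,r}\alpha_r/(q)_{CL}$ for dominant $L$. For $n=3$ the
theorem of \cite{ASW} says that
\begin{equation}\label{typeI}
\alpha'=g\alpha,\qquad\beta'_L=f_L\,(K^\infty\beta)_L
\end{equation}
is then of type~II, with $f_L=1/(q)_{|L|}$.

\begin{proposition}
For $n\geq4$ there is no choice of the factors $f_L$ for which \eqref{typeI}
takes every pair of type~I to a pair of type~II.
\end{proposition}

\begin{proof}
Let $\vartheta=(1,\dots,1)$. The only dominant $r\leq\vartheta$ are $0$ and
$\vartheta$. The Schur expansion
$\mathsf P_{(2,1^{n-2})}(z;q,0)=s_{(2,1^{n-2})}+q\,s_{(1^n)}$ gives
$S_{\vartheta,\vartheta}=1$ and $S_{\vartheta,0}=n-1+q$.

Suppose that $f$ exists. Taking $\alpha$ supported at $\vartheta$ forces
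\[
f_\vartheta=(1-q)^2\nu_\vartheta=\frac1{(1-q)^{2n-4}(1+q)}.
\]
Taking $\alpha$ supported at $0$ gives
\[
\Phi^0_{\vartheta,0}=f_\vartheta
\Bigl(\frac1{(1-q)^{n-1}}+\frac{q(n-1+q)}{(1-q)^2}\Bigr).
\]
At $q=-1$ the bracket equals $2^{1-n}-(n-2)/4$, which is nonzero for $n\geq4$.
So $\Phi^0_{\vartheta,0}$ would have a pole at $q=-1$.

On the other hand, \eqref{KuPhi} gives
\[
(1-\gamma_L(u,0))\,\Phi^0_{L,0}=\sum_{r<L}K(u,0)_{L,r}\Phi^0_{r,0}.
\]
For $0<L\leq\vartheta$ we have $\gamma_L(u,0)=((1-u)/(1-u/q))^m$ for some
$m\geq1$, and this is not identically $1$ at $q=-1$. The entries
$K(u,0)_{L,r}$ are regular at $q=-1$, because all $L_i-r_i\leq1$. By induction
$\Phi^0_{\vartheta,0}$ is regular there, a contradiction.
\end{proof}

This excludes only transformations of the form \eqref{typeI}. We have not found
a simple substitute that converts pairs of type~I when $n\geq4$.

\end{document}
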